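\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CW}{\mathcal W}

\begin{document}

\title[Invariant manifolds of normally elliptic problems]{Invariant manifolds of normally elliptic singular perturbations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lu and Zeng on invariant manifolds and foliations near a steady state of a slow--fast system with oscillatory fast directions. The system may be infinite dimensional and non-autonomous. The singular term is handled once, in a linear problem, and what remains is a regular fixed point equation. Two weak-norm estimates in the original proof rest on a property of the cut-off which fails for unbounded operators. We restore this property when the slow phase space is a Hilbert space or the slow operator is bounded. In the remaining Banach spaces these two estimates, and only these, are conditional on the existence of a suitable cut-off.
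\end{abstract}

\maketitle

\section{Introduction}

Many problems with two time scales can be brought to the form
\begin{equation}\label{E:sys}
\dot x=Ax+f(x,y,t,\ep),\qquad \dot y=\frac J\ep\,y+g(x,y,t,\ep),
\end{equation}
and one would like to read off their dynamics from the limit equation
\begin{equation}\label{E:lim}
\dot x=Ax+f(x,0,t,0).
\end{equation}
If $e^{tJ}$ is hyperbolic, an invariant slow manifold makes this possible \cite{Fe}. If $J$ is skew-adjoint, which is the normally elliptic case, one can in general expect only almost invariant slow manifolds \cite{GL}.

The hyperbolic structure near a steady state does survive. Lu and Zeng \cite[Theorem 2.4]{LZ} showed that \eqref{E:sys} has stable, unstable, center-stable, center-unstable and center manifolds, and invariant foliations, of a size independent of $\ep$, and that the manifolds are $O(\ep)$ close to those of \eqref{E:lim}. They applied this to homoclinic orbits. Systems of the same kind govern small breathers of Klein--Gordon equations \cite{Lu,GGSZ}. We know of no other proof of the general theorem.

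The proof in \cite{LZ} builds an integration by parts into the nonlinear Lyapunov--Perron map. It uses a norm involving $\dot x$ and a second small parameter, passes to a second map to study the dependence on time, and integrates by parts again in each approximation estimate. For smoothness it refers to the arguments of \cite{CL,CLL}.

Our starting point is that the obstacle is linear. At the steady state, $x$ and $y$ are coupled by terms of order one, so the operator $T$ which they contribute to the integral equation is not small. However, a round trip between the slow and the fast variable gains a factor $\ep$, so that
\[
T^3=O(\ep).
\]
Hence the coupled linear equation has solution operators $S$ and $K$ which are bounded uniformly in $\ep$, in ordinary weighted sup norms. All five manifolds and both foliations then come from the single equation $z=S\xi+KN(z)$. Their smoothness follows from a Neumann series, and the approximation estimates from inserting an orbit of \eqref{E:lim} into this equation. Apart from basic facts on semigroups and calculus in Banach spaces, the proof is self-contained.

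Several ingredients are borrowed. Both integrations by parts in Lemma \ref{L:avg} occur in \cite{LZ}. The use of a scale of weights is classical \cite{VG,CL,CLL}. So are the construction of base points by a cut-off in time \cite{Va} and the study of a foliation through its tangent field \cite{HPS}. Our cut-off maps are the blid maps of \cite{BR}. Related cut-offs, acting on Fourier modes or averaged over translations, appear in \cite{Ko} and \cite{FS}.

One reservation must be made. Two estimates for the manifolds containing the center directions are measured in a weaker norm: the derivative in time and the derivative in $y$. In \cite{LZ} they are deduced from a bound on the truncated nonlinearity which is false when $A$ or $J$ is unbounded (Remark \ref{R:cut}). We obtain that bound from a different truncation, for every $J$, provided that the slow phase space $X$ is a Hilbert space, or $A$ is bounded, or more generally (A4$'$) below holds. We do not know whether these two estimates hold in every Banach space. The rest of the theorem is proved without this condition.

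Section \ref{S:frame} states the theorem and Section \ref{S:lin} treats the linear problem. The manifolds are constructed in Section \ref{S:man} and the foliations in Section \ref{S:fol}. The Appendix supplies the cut-off in Hilbert spaces.

\section{Framework and main result}\label{S:frame}

Let $X$ be a Banach space, $Y\ne\{0\}$ a Hilbert space and $k\ge1$. Let $X_1=D(A)$ and $Y_1=D(J)$ carry the graph norms, and put $Z=Z_0=X\times Y$ and $Z_1=X_1\times Y_1$. We write $|\cdot|_0$ for the norms of $X,Y,Z$ and $|\cdot|_1$ for those of $X_1,Y_1,Z_1$. The symbol $D$ denotes differentiation in the phase variables. The hypotheses are those of \cite{LZ}, slightly regrouped.

\begin{enumerate}
\item[(A1)] $A$ generates a $C_0$-semigroup on $X$.
\item[(A2)] $J$ is skew-adjoint and $J^{-1}\in L(Y,Y_1)$.
\item[(A3)] For $0\le j\le k$, $D^j(f,g)$ is bounded and continuous on $Z_1\times\R^2$, with values in the $j$-linear maps $Z_1^j\to Z_1$. For $j\geq1$ the same holds with values in the $j$-linear maps $Z\times Z_1^{j-1}\to Z$.
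\item[(A4)] The norm of $X$ is $C^k$ away from $0$, with derivatives bounded on the unit sphere.
\item[(A5)] The following are bounded and continuous: $\p_\ep f$ in $X_1$, $D_x\p_\ep f$ in $L(X_1)$, $\p_t(f,g)$ in $Z$, and $D\p_t(f,g)$, $D\p_\ep\p_t(f,g)$ in $L(Z_1,Z)$.
\end{enumerate}
Near the steady state we assume the following.
\begin{enumerate}
\item[(B1)] $(f,g)$ is independent of $t$ when $\ep=0$.
\item[(B2)] $(f,g)(0,t,\ep)=0$.
\item[(B3)] $D(f,g)(z,t,\ep)\to D(f,g)(0,t,0)$ in $L(Z_1)$ and in $L(Z)$ as $|z|_1+|\ep|\to0$, uniformly in $t$.
\end{enumerate}
(In \cite{LZ}, (B3) is stated for $k=1$ and used for every $k$.) Let $f_x,f_y,g_x,g_y$ be the entries of $D(f,g)(0,t,0)$, and set
\[
A_f=A+f_x,\qquad B=\frac J\ep+g_y,\qquad \CA=\begin{pmatrix}A_f&f_y\\ g_x&B\end{pmatrix}.
\]
\begin{enumerate}
\item[(B4)] There is an invariant splitting $X=X^s\oplus X^c\oplus X^u$ into closed subspaces, and $e^{tA_f}$ is a group on $X^c\oplus X^u$. There are numbers $a_1<a_2\le a_1'<a_2'$ such that, for $t\ge0$ and uniformly in small $\ep$,
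\begin{align*}
&|e^{tA_f}|_{L(X^s)}\le Ce^{a_1t},&&|e^{tA_f}|_{L(X^c)}+|e^{tB}|_{L(Y)}\le Ce^{a_1't},\\
&|e^{-tA_f}|_{L(X^u)}\le Ce^{-a_2't},&&|e^{-tA_f}|_{L(X^c)}+|e^{-tB}|_{L(Y)}\le Ce^{-a_2t}.
\end{align*}
\item[(B5)] With $a_-=\min\{a_2,0\}$ and $a_+=\max\{a_1',0\}$, we have $a_1<ka_-$ and $ka_+<a_2'$.
\end{enumerate}
Condition (B5) says that $a_1<0<a_2'$ and that each gap contains a pair $\eta,k\eta$. Put $Z^s=X^s$, $Z^u=X^u$, $Z^c=X^c\times Y$, $Z^{cs}=Z^c\oplus Z^s$ and $Z^{cu}=Z^c\oplus Z^u$. For $*\in\{s,u,cs,cu,c\}$ let $P_*$ be the projection onto $Z^*$, and let $Z_1^*=P_*Z_1$ and $X_1^*=Z_1^*\cap X_1$.

Let $E_1\subset E$ be Banach spaces. A \emph{cut-off map} of $E_1$ is a $C^k$ map $R:E_1\to E_1$ which equals the identity near $0$ and is bounded together with its derivatives. It is \emph{tame} if $DR$ is also bounded and continuous as a map from $E_1$ into $L(E)$. By (A4), $X_1$ has the cut-off map $x\mapsto\chi(|(\lambda-A)x|_0)\,x$, where $\chi$ is a bump function and $\lambda$ is in the resolvent set of $A$. For two estimates we need more:
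\begin{enumerate}
\item[(A4$'$)] $X_1\subset X$ has a tame cut-off map.
\end{enumerate}
This follows from (A4) if $A$ is bounded. By Lemma \ref{L:hilb}, it holds whenever $X$ is a Hilbert space.

\begin{theorem}\label{T:main}
Assume (A1)--(A4) and (B1)--(B5). There are constants $r,\delta,\ep_0,C>0$ and a modification of $(f,g)$ outside the ball $|z|_1\le r$ such that the modified system has the following properties, for $0<\ep<\ep_0$ and $t_0\in\R$.
\begin{enumerate}
\item For each $*\in\{s,u,cs,cu,c\}$ there is an integral manifold
\[
\CM^*(t_0)=\{\xi+h^*(\xi,t_0,\ep):\xi\in Z_1^*\},\qquad h^*\in(I-P_*)Z_1,\quad h^*(0,t_0,\ep)=0.
\]
The derivatives $D^j_\xi h^*$, $1\le j\le k$, are continuous in $(\xi,t_0)$ and bounded by $C$. Under (A5), $h^*$ is $C^1$ in $t_0$ with values in $Z$ for $|\xi|_1\le\delta$, and
\begin{equation}\label{E:time}
|\p_{t_0}h^*|_0\le C\ep .
\end{equation}
\item $\CM^{cs}(t_0)$ is the disjoint union of an invariant family of stable fibers
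\[
\{\sigma(\xi_s,\zeta):\xi_s\in X_1^s\},\qquad\zeta\in Z_1^c.
\]
Each fiber is a graph over $X_1^s$ and meets $\CM^c(t_0)$ only at $\sigma(0,\zeta)=\zeta+h^c(\zeta)$. The derivatives $D_{\xi_s}^j\sigma$, $1\le j\le k$, are continuous and bounded by $C$. If $a_1+(k-1)a_+<a_2$, then $\sigma$ and $D_{\xi_s}\sigma$ are $C^{k-1}$ in $(\xi_s,\zeta)$, with norms at most $C$ for $|\xi_s|_1,|\zeta|_1\le\delta$. The same holds for unstable fibers in $\CM^{cu}(t_0)$, with the condition $a_2'+(k-1)a_->a_1'$.
\item Assume (A5), and let $h_0^*$ define the corresponding manifold of the modified equation \eqref{E:lim}. For $*=s,u$ and $\xi\in X_1^*$ with $|\xi|_1\le\delta$,
\begin{equation}\label{E:close}
|h^*-h_0^*|_1\le C\ep,\qquad\text{and, if $k\ge2$,}\quad |D_\xi h^*-Dh_0^*|_{L(X_1^*,Z_1)}\le C\ep .
\end{equation}
\item Assume (A5). For $*=cs,cu,c$, the estimates \eqref{E:close} hold at the points $(\xi,\xi_y)$ with $\xi\in X_1^*$, $|\xi|_1\le\delta$ and $\xi_y=0$. If $k\ge2$, then at these points
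\begin{equation}\label{E:Dy}
|D_{\xi_y}h^*|_{L(Y_1,X)}\le C\ep .
\end{equation}
\end{enumerate}
For $*=cs,cu,c$, the assertions \eqref{E:time} and \eqref{E:Dy} are made under (A4$'$).
\end{theorem}

An integral manifold is a family such that the flow from time $t_0$ to time $t_1\geq t_0$ maps $\CM(t_0)$ into $\CM(t_1)$. Restricting to the ball $|z|_1\le r$ gives the local manifolds and foliations of \eqref{E:sys} itself. The gap condition in (2) is implied by the one in \cite[Section 5]{LZ}.

\begin{rem}\label{R:cut}
In \cite{LZ} the nonlinearity is multiplied by a function of the graph norms, and \cite[(4.3)]{LZ} asserts that the derivative of the product is small in $L(Z)$ as well as in $L(Z_1)$. If $A$ or $J$ is unbounded, the exterior of a ball of $Z_1$ is $|\cdot|_0$-dense in $Z_1$. The product vanishes there, so it cannot be $|\cdot|_0$-Lipschitz unless it vanishes identically. The only purpose of (A4$'$) is to provide a truncation for which this bound is true.
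\end{rem}

\section{The singular linear system}\label{S:lin}

By (B5) we can fix $\alpha$ slightly below $a_-$ and $\beta$ slightly above $a_+$ so that
\[
j\alpha\in(a_1,a_2),\qquad j\beta\in(a_1',a_2')\qquad(1\le j\le k).
\]
If the respective gap conditions in Theorem \ref{T:main}(2) hold, we choose $\alpha$ and $\beta$ close enough to $a_\mp$ that there are also $\alpha'\le\alpha$ and $\beta'\ge\beta$ with
\begin{equation}\label{E:prime}
\alpha'+j\beta\in(a_1,a_2),\qquad\beta'+j\alpha\in(a_1',a_2')\qquad(0\le j<k).
\end{equation}
Let $\Sigma$ be the union of two open intervals, with closures in $(a_1,a_2)$ and $(a_1',a_2')$, which contains all these numbers. The letter $\kappa$ denotes constants depending only on the hypotheses and on $\Sigma$. Later, $C$ may also depend on $r$. Neither depends on $\ep$ or $t_0$.

A \emph{weight} is given by a pair $\eta_-\le\eta_+$ with $\eta_\pm\in\Sigma\cup\{\pm\infty\}$, not both infinite. It is the function with $m(0)=1$ and $m(t)=e^{\eta_\pm t}$ for $\pm t>0$, on the interval $I$ where this is finite. Let $C_m(Z_i)$ be the space of continuous $z:I\to Z_i$ with
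\[
|z|_{m,i}=\sup_{t\in I}|z(t)|_i/m(t)<\infty .
\]
The blocks $Z^s,Z^c,Z^u$ have growth rates in $(-\infty,a_1]$, $[a_2,a_1']$ and $[a_2',\infty)$. Let $P_-$, $P$, $P_+$ project onto the sum of the blocks whose rates lie below $\eta_-$, between $\eta_-$ and $\eta_+$, and above $\eta_+$, respectively. Two weights have the same \emph{type} if they have the same interval and projections. We obtain $P=P_*$ from the following choices:
\begin{equation}\label{E:table}
\begin{array}{c|ccccc}
*&s&cs&c&cu&u\\ \hline
(\eta_-,\eta_+)&(-\infty,\alpha)&(-\infty,\beta)&(\alpha,\beta)&(\alpha,\infty)&(\beta,\infty)
\end{array}
\end{equation}
The pairs $(\alpha,\alpha)$ and $(\beta,\beta)$ give $I=\R$ and $P=0$.

For small $\ep$, the operator $\ep B=J+\ep g_y:Y_1\to Y$ is an isomorphism with uniform bounds. Therefore
\begin{equation}\label{E:Binv}
|B^{-1}|_{L(Y,Y_1)}\le\kappa\ep .
\end{equation}
Since $A_f$ and $\ep B$ commute with $e^{tA_f}$ and $e^{tB}$, the estimates (B4) also hold in the norm $|\cdot|_1$. Solutions are understood in the mild sense. If a solution and its forcing are continuous in $Z_1$, then it is $C^1$ in $Z$ and satisfies the equation pointwise \cite{Pa}.

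Let $U(t)=\operatorname{diag}(e^{tA_f},e^{tB})$, and let $i\in\{0,1\}$, $q\in C_m(Z_i)$ and $\xi\in PZ_i$. The uncoupled problem $\dot z=\operatorname{diag}(A_f,B)z+q$, $Pz(0)=\xi$, has the solution $z=S_0\xi+K_0q$, where $S_0\xi=U(\cdot)\xi$ and
\begin{equation}\label{E:K0}
K_0q(t)=\int_0^tU(t-\tau)Pq\,d\tau+\int_{-\infty}^tU(t-\tau)P_-q\,d\tau-\int_t^\infty U(t-\tau)P_+q\,d\tau .
\end{equation}
By (B4) and $\eta_-\le(\log m)'\le\eta_+$, the operators $S_0$ and $K_0$ into $C_m(Z_i)$ have norms at most $\kappa$. The solution is unique in $C_m(Z_i)$: a homogeneous solution satisfies $P_\pm z(t)=U(t-\tau)P_\pm z(\tau)$, which tends to $0$ as $\tau\to\pm\infty$. We write $K_0=\operatorname{diag}(K_X,K_Y)$.

The next lemma contains all the averaging in this paper. A slow forcing has little effect on $y$, and a fast forcing has little effect on $x$.

\begin{lemma}\label{L:avg}
(i) If $\gamma,\dot\gamma\in C_m(Y)$, then
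\[
|K_Y\gamma|_{m,1}\le\kappa\ep\,(|\gamma|_{m,0}+|\dot\gamma|_{m,0}).
\]
(ii) Let $\psi,q\in C_m(Y)$ satisfy $\dot\psi=B\psi+q$, and let $n\ge1$ be a function such that $mn$ is a weight of the same type as $m$. Let $b(t)$ be continuous and bounded by $b_0$ in $L(Y,X)$ and in $L(Y_1,X_1)$, and $C^1$ in $L(Y_1,X)$ with $|\dot b|\le b_0n$. Then
\[
|K_X(b\psi)|_{mn,0}\le\kappa b_0\ep\,(|\psi|_{m,0}+|q|_{m,0}).
\]
\end{lemma}

\begin{proof}
(i) The function $w=B^{-1}\gamma$ satisfies $\dot w=Bw+(\dot w-\gamma)$. By uniqueness,
\[
K_Y\gamma=S_0Pw(0)+K_Y\dot w-w .
\]
Now apply \eqref{E:Binv} to $w$ and $\dot w$.

(ii) The function $\omega=B^{-1}\psi$ is continuous in $Y_1$ and $C^1$ in $Y$, with $\dot\omega=\psi+B^{-1}q$. Hence $w=b\omega$ satisfies $\dot w=A_fw+b\psi+\tilde q$, where $\tilde q=\dot b\omega+bB^{-1}q-A_fw$. By uniqueness,
\[
K_X(b\psi)=w-S_0Pw(0)-K_X\tilde q .
\]
Again \eqref{E:Binv} bounds each term.
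\end{proof}

\begin{prop}\label{P:lin}
Let $\ep$ be small, $m$ any weight and $i\in\{0,1\}$. For $\xi\in PZ_i$ and $q\in C_m(Z_i)$, the problem
\[
\dot z=\CA z+q,\qquad Pz(0)=\xi
\]
has a unique solution $z=S\xi+Kq$ in $C_m(Z_i)$, and $|S|,|K|\le\kappa$. The operators for weights of the same type, and for $i=0,1$, agree on their common domains. Moreover,
\begin{equation}\label{E:slow}
|K(0,\gamma)|_{m,1}\le\kappa\ep\,(|\gamma|_{m,0}+|\dot\gamma|_{m,0}).
\end{equation}
\end{prop}

\begin{proof}
The problem is equivalent to $z=S_0\xi+K_0q+Tz$, where
\[
T=\begin{pmatrix}0&T_1\\T_2&0\end{pmatrix},\qquad T_1=K_Xf_y,\quad T_2=K_Yg_x,\qquad T^3=\begin{pmatrix}0&T_1T_2T_1\\T_2T_1T_2&0\end{pmatrix}.
\]
If $i=1$, then $x=T_1y$ satisfies $|\dot x|_{m,0}=|A_fx+f_yy|_{m,0}\le\kappa|y|_{m,1}$, so Lemma \ref{L:avg}(i) gives $|T_2T_1|\le\kappa\ep$. If $i=0$, then Lemma \ref{L:avg}(ii) with $b=f_y$ and $n=1$ gives $|T_1T_2|\le\kappa\ep$. In both cases $|T^3|\le\kappa\ep$. Hence $(I-T)^{-1}=\sum_lT^l$ is bounded uniformly in $\ep$. Put $S=(I-T)^{-1}S_0$ and $K=(I-T)^{-1}K_0$. Then \eqref{E:slow} follows from Lemma \ref{L:avg}(i).
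\end{proof}

\section{Invariant manifolds}\label{S:man}

\subsection{Preliminaries}

Choose cut-off maps $R_X$ of $X_1$ and $R_Y$ of $Y_1$. We take $R_Y$ tame, by Lemma \ref{L:hilb}, and $R_X$ tame if (A4$'$) holds. Write $x=x^c+x^h$ with $x^h\in X^s\oplus X^u$. Fix $\varphi\in C_c^\infty(\R)$ with integral $1$, and set
\begin{equation}\label{E:R}
R(x)=R_X(x^h)+R^\varphi(x^c),\qquad R^\varphi(x^c)=\int\varphi(\tau)\,e^{-\tau A_f}P_cR_X(e^{\tau A_f}x^c)\,d\tau .
\end{equation}
The average over $\tau$ will make $R$ differentiable along orbits. The map $R^\varphi$ is $C^k$, because $x^c\mapsto e^{(\cdot)A_f}x^c$ is a bounded linear map into $C(\operatorname{supp}\varphi,X_1)$. Thus $(R,R_Y)$ is a cut-off map of $Z_1$, and it is tame under (A4$'$).

After a dilation, $(R,R_Y)$ and $R_X$ are the identity on the unit balls. Now replace $R_X,R_Y$ by $rR_X(\cdot/r)$, $rR_Y(\cdot/r)$. This rescales $R$ in the same way and does not change the bounds on first derivatives. Define
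\[
N_1=(F_1,G_1)=(f,g)-D(f,g)(0,t,0)z,\qquad N(t,z)=(F,G)=N_1(R(x),R_Y(y),t,\ep).
\]
Given $\rho>0$, (B2) and (B3) allow us to choose $r$ and $\ep_0$ so that, for $0\le\ep<\ep_0$, we have $|N|_1\le\rho r$ and
\begin{gather}
N(t,0)=0,\qquad|DN|_{L(Z_1)}\le\rho,\qquad|D^jN|\le C\quad(1\le j\le k),\label{E:N}\\
|DN(t,z)|_{L(Z)}\le\rho\quad\text{if $|z|_1\le r$ or (A4$'$) holds.}\label{E:Nweak}
\end{gather}
In the situations of \eqref{E:Nweak}, $DN$ is also continuous into $L(Z)$. We take $\rho$ so small that $\rho|K|\le\frac12$ and $\rho|K_X|\le\frac12$ on all the spaces $C_m$. The modified system, translated by $t_0$, and its limit are
\begin{equation}\label{E:mod}
\dot z=\CA z+N(t_0+t,z),\qquad\dot x=A_fx+F_0(x),
\end{equation}
where $F_0(x)=F_1(R(x),0,t,0)$. Their nonlinearities are globally Lipschitz, so they generate forward flows.

Smoothness will come from one lemma on linear equations with a parameter $p$ in a Banach space. Let $n\ge1$ be a function on $I$. A family of functions $v(p)$ on $I$ belongs to $\CF^j(m,n)$ if two conditions hold. First, it is a $C^j$ map of $p$ for the sup norm on each compact subinterval of $I$. Second,
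\[
|D_p^lv(t)|\le Cm(t)n(t)^l\qquad(0\le l\le j).
\]
Further parameters are allowed, and then the derivatives in $p$ are required to be jointly continuous. If $v$ depends linearly on an auxiliary vector, all limits and bounds are understood to be uniform for that vector in the unit ball.

\begin{lemma}\label{L:par}
Let $m,mn,\dots,mn^j$ be weights of the same type, and let $i\in\{0,1\}$. Let $M\in\CF^j(1,n)$ have values in $L(Z_i)$ with $|M|\le\rho$, and let $v_0\in\CF^j(m,n)$ have values in $Z_i$. Then the solution of $v=v_0+KMv$ belongs to $\CF^j(m,n)$, with bounds depending only on $\kappa$, $j$ and the bounds of $M$ and $v_0$.
\end{lemma}

\begin{proof}
Let $m'=mn^je^{\mu|t|}$ with $\mu>0$ small. A member of $\CF^j(m,n)$ is a $C^j$ map into $C_{m'}$, because the times $|t|\ge t_1$ contribute only $O(e^{-\mu t_1})$ to the norms of its derivatives. Since $K$ is bounded on $C_{m'}$ and on each $C_{mn^l}$, it preserves $\CF^j(m,n)$ and commutes with $D_p$. Multiplication by $M$ also preserves this class.

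Now $v=\sum_\nu(KM)^\nu v_0$. The $l$-th derivative of $(KM)^\nu v_0$ is a sum of $(\nu+1)^l$ terms. In each of them, all but at most $l$ of the factors $KM$ are undifferentiated and have norm at most $\frac12$. This derivative is therefore bounded by $C(\nu+1)^l2^{-\nu}mn^l$, and the series converges together with its derivatives.
\end{proof}

\subsection{Existence and smoothness}

Fix $*$, take the weight $m$ from \eqref{E:table}, and let $n=\max\{m,1\}$. Thus $n=1$ for $*=s,u$, and $n=m$ otherwise. The weights $m,mn,\dots,mn^{k-1}$ have the same type. By Proposition \ref{P:lin}, the solutions of \eqref{E:mod} in $C_m(Z_1)$ with $P_*z(0)=\xi$ are the solutions of
\begin{equation}\label{E:fix}
z=S\xi+KN(z).
\end{equation}
Here and below we omit the argument $t_0+t$ of $N$.

\begin{prop}\label{P:fix}
Let $N$ be any map satisfying \eqref{E:N} whose $z$-derivatives up to order $k$ are jointly continuous in $t$, $z$ and any further parameters. Then \eqref{E:fix} has a unique solution $z(\xi)\in C_m(Z_1)$. It satisfies $|z|_{m,1}\le\kappa|\xi|_1$, and $D_\xi z\in\CF^{k-1}(m,n)$ solves
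\begin{equation}\label{E:var}
D_\xi z=S+K\,DN(z)D_\xi z .
\end{equation}
\end{prop}

\begin{proof}
The right side of \eqref{E:fix} is a contraction with constant $\frac12$. This gives existence, uniqueness, the bound, and Lipschitz dependence on $\xi$. It is also a contraction for the weight $m'=me^{\mu|t|}$. For fixed $z\in C_m$, the function $N(z)\in C_{m'}$ depends continuously on the further parameters, and hence so does the fixed point.

Given $\xi$ and $\xi'$, with solutions $z$ and $z'$, we have $z'-z=V(\xi'-\xi)$, where
\[
V=S+KMV,\qquad M=\int_0^1DN\big(z+\theta(z'-z)\big)\,d\theta .
\]
By Lemma \ref{L:par} with $j=0$, $V$ is continuous in $(\xi,\xi')$. So $z$ is differentiable, \eqref{E:var} holds, and $D_\xi z\in\CF^0(m,n)$.

Suppose that $D_\xi z\in\CF^{j-1}(m,n)$ with $1\le j<k$. Since $m\le n$, the chain rule gives $DN(z)\in\CF^j(1,n)$. Lemma \ref{L:par}, applied to \eqref{E:var}, then gives $D_\xi z\in\CF^j(m,n)$.
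\end{proof}

Define $h^*(\xi,t_0,\ep)=(I-P_*)z(\xi)(0)$. Then $\CM^*(t_0)$ is the set of values $z(0)$ of the solutions of \eqref{E:mod} in $C_m(Z_1)$. This growth condition is unaffected by translations in time, so $\CM^*$ is an integral manifold. For $*=u,cu,c$, the orbits $z(\xi)$ define a backward flow on it. Proposition \ref{P:fix} gives the smoothness and the bounds in Theorem \ref{T:main}(1). The same argument with $K_X$ in place of $K$ gives the orbits $x_0(\xi)$ of the limit equation and the maps $h_0^*$.

We take $\delta$ so small that for $*=s,u$ and $|\xi|_1\le\delta$ the orbit $z(\xi)$ stays in the ball $|z|_1\le r$. These orbits solve the original system and decay exponentially. From now until the end of this section we assume (A5).

\begin{proof}[Proof of \eqref{E:time}]
By (B1) and (B2), $\p_t(f,g)$ vanishes when $\ep=0$ and when $z=0$. So (A5) gives $|\p_tN(t,z)|_0\le C\ep|z|_1$. Let $z$ and $z'$ be the solutions of \eqref{E:fix} for the same $\xi$ and for the times $t_0\neq t_0'$. The quotient $v=(z'-z)/(t_0'-t_0)$ solves $v=Kq+KMv$, where
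\[
q=\int_0^1\p_tN\big(t_0+\theta(t_0'-t_0)+t,z\big)\,d\theta,\qquad M=\int_0^1DN\big(t_0'+t,z+\theta(z'-z)\big)\,d\theta .
\]
We have $|q|_{m,0}\le C\ep$, and $|M|_{L(Z)}\le\rho$ by \eqref{E:Nweak}. Both families are continuous in $(\xi,t_0,t_0')$, including at $t_0'=t_0$. By Lemma \ref{L:par} with $i=j=0$, $v$ extends continuously to $t_0'=t_0$, and $|v|_{m,0}\le C\ep$. Evaluate at $t=0$.
\end{proof}

\subsection{Asymptotic estimates}

Let $\xi\in X_1^*$ with $|\xi|_1\le\delta$, let $x_0=x_0(\xi)$, and put $\bar x=R(x_0)$. Then $|x_0|_1$ and $|D_\xi x_0|$ are at most $Cm$. We first check that the truncated orbit $\bar x$ is still slow.

\begin{lemma}\label{L:W}
If $\rho$ and $\delta$ are small, then $\frac d{dt}\bar x=W(x_0)$ in $X$, where $W:X_1\to X$ is continuous and $|W(x)|_0\le C|x|_1$. If $k\ge2$, then $W$ is $C^1$ with bounded derivative.
\end{lemma}

\begin{proof}
We have $x_0=S_0\xi+K_XF_0(x_0)$ and $|F_0|_1\le\rho r$. For each weight in \eqref{E:table}, this formula propagates $X^s$ only forward in time and $X^u$ only backward. Since $a_1<0<a_2'$, we get $|x_0^h|_1\le\kappa(\delta+\rho r)$. This is less than $r$ once $\rho$, and then $\delta$, are small. So $R_X(x_0^h)=x_0^h$.

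For the center part, a change of variable in \eqref{E:R} gives
\[
R^\varphi(e^{\tau A_f}x^c)=e^{\tau A_f}R^{\varphi(\cdot-\tau)}(x^c).
\]
Moreover $x_0^c(t+\tau)=e^{\tau A_f}x_0^c(t)+\tau P_cF_0(x_0(t))+o(\tau)$ in $X_1$. Hence $\frac d{dt}\bar x=W(x_0)$ with
\[
W(x)=\big(A_fx+F_0(x)\big)^h+A_fR^\varphi(x^c)-R^{\varphi'}(x^c)+DR^\varphi(x^c)P_cF_0(x).
\]
The stated properties follow from this formula.
\end{proof}

\begin{proof}[Proof of \eqref{E:close} for all five manifolds]
Let $z=z(\xi)$ and $z_0=(x_0,0)$. Then $\dot z_0=\CA z_0+(F_0(x_0),-g_xx_0)$ and $P_*z_0(0)=\xi$. By Proposition \ref{P:lin},
\begin{equation}\label{E:diff}
z-z_0=K\big(N(z)-N(z_0)\big)+K(q,\gamma),
\end{equation}
where, with $t_0$ again suppressed,
\[
q=f(\bar x,0,t,\ep)-f(\bar x,0,t,0),\qquad\gamma=g_xx_0+G_1(\bar x,0,t,\ep).
\]
The first residual is small: (A5) and (B2) give $|q|_1+|D_\xi q|\le C\ep m$. The second is slow: $|\gamma|_0+|D_\xi\gamma|\le Cm$, and Lemma \ref{L:W} and (A3) give $\dot\gamma=\Gamma(t,x_0)$ in $Y$, where
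\[
\Gamma(t,x)=g_x\big(A_fx+F_0(x)\big)+D_xG_1(R(x),0,t,\ep)W(x)+\p_tg(R(x),0,t,\ep).
\]
Since $|\Gamma(t,x)|_0\le C|x|_1$, we have $|\dot\gamma|_0\le Cm$. Now \eqref{E:slow} and \eqref{E:diff} yield
\begin{equation}\label{E:C0}
|z-z_0|_{m,1}\le2|K(q,\gamma)|_{m,1}\le C\ep .
\end{equation}

Let $k\ge2$. Differentiating \eqref{E:diff} in $\xi$ gives
\[
D_\xi(z-z_0)=K\,DN(z)D_\xi(z-z_0)+K\big(DN(z)-DN(z_0)\big)D_\xi z_0+K(D_\xi q,D_\xi\gamma).
\]
By \eqref{E:C0}, the argument of the second $K$ is $O(\ep mn)$ in $Z_1$. By (A3), (A5) and Lemma \ref{L:W}, we have $|D_x\Gamma|_{L(X_1,Y)}\le C(1+|x|_1)$. Hence $\p_tD_\xi\gamma=D_x\Gamma\,D_\xi x_0$ is $O(mn)$ in $Y$. Using \eqref{E:slow} with the weight $mn$, we obtain $|D_\xi(z-z_0)|_{mn,1}\le C\ep$. At $t=0$, this and \eqref{E:C0} are the estimates \eqref{E:close}.
\end{proof}

\begin{proof}[Proof of \eqref{E:Dy}]
Here $n=m$. Let $(\phi,\psi)$ be the derivative of $z$ at $(\xi,0)$ in the direction of a unit vector of $Y_1$. Then $|(\phi,\psi)|_1\le Cm$ and $|\dot\psi-B\psi|_0\le Cm$. Since $P_*\phi(0)=0$,
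\[
\phi=K_X\big(f_y\psi+DF(z)(\phi,\psi)\big)=K_X\big(D_xF(z_0)\phi+b\psi+O(\ep m^2)\big),
\]
where $b=D_yf(\bar x,0,t,\ep)$. We have used \eqref{E:C0} and $DR_Y(0)=I$. By (A3), (A5) and Lemma \ref{L:W}, $b$ satisfies the hypotheses of Lemma \ref{L:avg}(ii), so $|K_X(b\psi)|_{m^2,0}\le C\ep$. By \eqref{E:Nweak}, it follows that
\[
|\phi|_{m^2,0}\le\tfrac12|\phi|_{m^2,0}+C\ep .
\]
Finally, $\phi(0)$ is the derivative of $h^*$ in the chosen direction.
\end{proof}

\begin{rem}
There are two further cases in which (A4$'$) can be dropped. In the last proof, $R_X$ is the identity near $x_0^h$, so only $R^\varphi$ has to be tame. Thus \eqref{E:Dy} holds whenever $A_f$ is bounded on $X^c$, in particular if $\dim X^c<\infty$. Also, if (A5) holds with $Z_1$ in place of $Z$, the proof of \eqref{E:time} works with $i=1$ and does not use \eqref{E:Nweak}.
\end{rem}

\section{Invariant foliations}\label{S:fol}

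We prove Theorem \ref{T:main}(2), beginning with the stable fibers. For $\zeta\in Z_1^{cs}$ let $z^{cs}(\zeta)$ be the orbit given by Proposition \ref{P:fix}. For $p\in\CM^{cs}(t_0)$ write $z_p=z^{cs}(P_{cs}p)$.

\smallskip
\noindent{\bf The fibers.} Let $\CW^s(p)$ be the set of initial values of the solutions $z$ of \eqref{E:mod} with $|z-z_p|_1=O(e^{\alpha t})$ for $t\ge0$. These sets lie in $\CM^{cs}(t_0)$, because $\alpha<\beta$. They are the classes of an equivalence relation which the flow preserves, so they form an invariant partition.

The difference $w=z-z_p$ solves an equation of the form \eqref{E:mod} with the nonlinearity $N(z_p+w)-N(z_p)$. This nonlinearity satisfies \eqref{E:N} and depends continuously on $p$. Proposition \ref{P:fix} with $*=s$ shows that $\CW^s(p)$ is the graph
\[
\sigma(\xi_s;p)=p+w(\xi_s;p)(0),\qquad P_sw(\xi_s;p)(0)=\xi_s\in X_1^s .
\]
It also shows that the derivatives in $\xi_s$ of orders $1,\dots,k$ are bounded by $C$ and jointly continuous.

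\smallskip
\noindent{\bf Base points.} Let $\chi$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Extend $\tilde z=\chi z_p$ by zero to $\R$. A function $\tilde z+w$ solves \eqref{E:mod} on $\R$ exactly when
\[
\dot w=\CA w+N(\tilde z+w)-N(\tilde z)+q,\qquad q=N(\tilde z)-\chi N(z_p)-\dot\chi z_p .
\]
Here $q$ is supported in $[0,1]$ and $|q|_1\le C|p|_1$. Such a solution is the orbit of a point of $\CM^c(t_0)\cap\CW^s(p)$ exactly when $|w|_1=O(e^{\alpha t})$ on all of $\R$. For the weight $(\alpha,\alpha)$ we have $P=0$, so these conditions are equivalent to
\[
w=K\big(N(\tilde z+w)-N(\tilde z)+q\big).
\]
The right side is a contraction. Hence each fiber contains exactly one point of $\CM^c(t_0)$, and this point has norm at most $C|p|_1$.

We can therefore label the fibers by $\zeta\in Z_1^c$, putting $\sigma(\xi_s,\zeta)=\sigma(\xi_s;\zeta+h^c(\zeta))$. The last bound shows that the points with $|\xi_s|_1,|\zeta|_1\le\delta$ fill a neighborhood of $0$ in $\CM^{cs}(t_0)$ whose size is independent of $\ep$.

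\smallskip
\noindent{\bf Dependence on the base point.} Let $k\ge2$ and assume the gap condition in (2). For $\zeta\in Z_1^{cs}$, let $V(\zeta)$ solve
\[
V=S+K\,DN\big(z^{cs}(\zeta)\big)V,
\]
where $S$ and $K$ are of the stable type. By Proposition \ref{P:fix}, $DN(z^{cs})\in\CF^{k-1}(1,e^{\beta t})$. By \eqref{E:prime}, Lemma \ref{L:par} applies with $m=e^{\alpha't}$ and $n=e^{\beta t}$. So
\[
\ell(\zeta)=V(\zeta)(0)\in L(X_1^s,Z_1)
\]
is $C^{k-1}$, with norm at most $C$.

The orbit $z_p+w$ is $z^{cs}(P_{cs}\sigma)$, so the variational equation \eqref{E:var} for $w$ is the equation for $V(P_{cs}\sigma)$. Consequently
\begin{equation}\label{E:field}
D_{\xi_s}\sigma=\ell(P_{cs}\sigma).
\end{equation}
Thus $\tau\mapsto\sigma(\tau\xi_s,\zeta)$ solves the ordinary differential equation $\sigma'=\ell(P_{cs}\sigma)\xi_s$ in $Z_1$, with the initial value $\zeta+h^c(\zeta)$. By smooth dependence on initial values and parameters, $\sigma$ is $C^{k-1}$ in $(\xi_s,\zeta)$, with uniform bounds on bounded sets. By \eqref{E:field}, so is $D_{\xi_s}\sigma$.

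\smallskip
For the unstable fibers we use the backward orbits on $\CM^{cu}(t_0)$, which Proposition \ref{P:fix} provides. The argument is the same, with $\chi(-t)$ in place of $\chi(t)$ and with $(\beta,\alpha,\beta')$ in place of $(\alpha,\beta,\alpha')$. This completes the proof of Theorem \ref{T:main}.\qed

\section{Appendix}

We construct a cut-off that is Lipschitz in two norms. The idea is to switch off each frequency according to the size of the frequencies up to it.

\begin{lemma}\label{L:hilb}
Let $E$ be a Hilbert space, and let $E_1$ be the domain of a closed, densely defined operator, with the graph norm. Then $E_1\subset E$ has a tame cut-off map of class $C^\infty$.
\end{lemma}

\begin{proof}
For the Hilbertian graph norm there is a self-adjoint operator $\Lambda\ge1$ with domain $E_1$ and $|z|_1=|\Lambda z|_0$. Let $\Pi_j$, $j\ge0$, be its spectral projection for $[2^j,2^{j+1})$, and let $Q_j=\Pi_0+\dots+\Pi_j$. Take a smooth $\chi$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and put
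\[
R(z)=\sum_j\theta_j(z)\Pi_jz,\qquad\theta_j(z)=\chi\big(|Q_jz|_1^2\big).
\]
The map $z\mapsto(\theta_j(z))_j$ is smooth from $E_1$ into $\ell^\infty$, since it is a bounded quadratic map followed by $\chi$. Hence $R$ is smooth. It is the identity on the unit ball.

Fix $z$. The function $\theta_j$ and its derivatives vanish at $z$ unless $|Q_jz|_1^2\le2$. Over the remaining indices we have $\sum|\Pi_jz|_1^2\le2$, and for each of them
\[
|D^l\theta_j(z)(v_1,\dots,v_l)|\le C_l\,|Q_jv_1|_1\cdots|Q_jv_l|_1 .
\]
The derivative $D^lR(z)(v_1,\dots,v_l)$ is the sum of $\sum_jD^l\theta_j(z)(v_1,\dots,v_l)\Pi_jz$ and of $l$ series $\sum_jD^{l-1}\theta_j(z)(\dots)\Pi_jv_i$, in which $v_i$ is omitted from the arguments. By orthogonality, $R$ and each of its derivatives are bounded in the norm $|\cdot|_1$.

We claim that also
\[
|D^lR(z)(v_1,\dots,v_l)|_0\le C_l\,|v_1|_0\,|v_2|_1\cdots|v_l|_1 .
\]
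This is clear for the series containing $\Pi_jv_1$. In the others, $v_1$ enters through $|Q_jv_1|_1\le2^{j+1}|v_1|_0$, and the factor $2^j$ is absorbed by $2^j|\Pi_jw|_0\le|\Pi_jw|_1$. The cases $l=1,2$ show that $DR$ is bounded and Lipschitz from $E_1$ into $L(E)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} G. Belitskii and V. Rayskin, \emph{A new method of extension of local maps of Banach spaces. Applications and examples}, arXiv:1706.08513.

\bibitem{CLL} S.-N. Chow, X.-B. Lin and K. Lu, \emph{Smooth invariant foliations in infinite dimensional spaces}, J. Differential Equations 94 (1991), 266--291.

\bibitem{CL} S.-N. Chow and K. Lu, \emph{Invariant manifolds for flows in Banach spaces}, J. Differential Equations 74 (1988), 285--317.

\bibitem{FS} G. Faye and A. Scheel, \emph{Corrigendum to ``Center manifolds without a phase space''}, arXiv:2007.14260.

\bibitem{Fe} N. Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations 31 (1979), 53--98.

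\bibitem{GL} V. Gelfreich and L. Lerman, \emph{Almost invariant elliptic manifold in a singularly perturbed Hamiltonian system}, Nonlinearity 15 (2002), 447--457.

\bibitem{GGSZ} O. M. L. Gomide, M. Guardia, T. M. Seara and C. Zeng, \emph{On small breathers of nonlinear Klein--Gordon equations via exponentially small homoclinic splitting}, arXiv:2107.14566.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Ko} A. Kostianko, \emph{Inertial manifolds for the 3D modified-Leray-$\alpha$ model with periodic boundary conditions}, arXiv:1510.08936.

\bibitem{Lu} N. Lu, \emph{Small generalized breathers with exponentially small tails for Klein--Gordon equations}, arXiv:1307.6387.

\bibitem{LZ} N. Lu and C. Zeng, \emph{Normally elliptic singular perturbations and persistence of homoclinic orbits}, J. Differential Equations 250 (2011), 4124--4176. Our numbering and comments refer to arXiv:1012.0079.

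\bibitem{Pa} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{Va} A. Vanderbauwhede, \emph{Centre manifolds, normal forms and elementary bifurcations}, Dynamics Reported 2 (1989), 89--169.

\bibitem{VG} A. Vanderbauwhede and S. A. van Gils, \emph{Center manifolds and contractions on a scale of Banach spaces}, J. Funct. Anal. 72 (1987), 209--224.

\end{thebibliography}

\end{document}
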